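# On the product formula for the pluricomplex Green function with weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the pluricomplex Green function of a product of complex manifolds, with weights $\max\{p(a)+q(b),0\}$, through Green functions of the factors, and we show that no other finite matrix of weights admits such a formula. We also prove the product property of the generalized Möbius function.

Throughout, $E$ is the open unit disc and $X$, $Y$ are connected complex manifolds of positive dimension. The constant $-\infty$ counts as plurisubharmonic (psh), and $PSH^-(X)$ is the class of nonpositive psh functions. We put $t_+:=\max\{t,0\}$ and $0\cdot(-\infty):=0$. For $A\subset X$ and $k:A\to[0,\infty)$ let
$$
G_X(k,z):=\sup\{u(z):\ u\in PSH^-(X),\ \nu(u,a)\ge k(a)\text{ for all }a\in A\},
$$
where $\nu(u,a)$ is the Lelong number. This is the *pluricomplex Green function with weights $k$* (cf. [Lel], [Lar-Sig]). If $k\equiv1$ we write $G_X(A,z)$. For a domain $D\subset\mathbb C^n$, the function $\exp G_D(\{a\},z)$ coincides with the function $g_D(a,z)$ defined in [Edi1] by analytic discs (see [Lar-Sig]).

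If $f$ is upper semicontinuous (usc), then $Pf$ denotes the largest psh function not exceeding $f$. Put $\Sigma:=\{\zeta\in\mathbb C:0<\operatorname{Re}\zeta<1\}$. We shall use two known facts.

(a) The infimum of a downward directed family of psh functions is psh (see [Jar-Jar-Pfl], §2).

(b) If $U$ is psh on $X\times\Sigma$ and independent of $\operatorname{Im}\zeta$, then $\inf_{\zeta}U(\cdot,\zeta)$ is psh on $X$ (Kiselman's minimum principle [Kis]).

Our main theorem reads as follows.

**Theorem 1.** *Let $A\subset X$ and $B\subset Y$ be nonempty sets, let $p:A\to\mathbb R$ and $q:B\to\mathbb R$ be arbitrary functions, and put $r(a,b):=(p(a)+q(b))_+$. Then*
$$
G_{X\times Y}\big(r,(z,w)\big)=\max_{t\in\mathbb R}\big\{G_X\big((p+t)_+,z\big)+G_Y\big((q-t)_+,w\big)\big\},\qquad (z,w)\in X\times Y.
$$

*Remark.* For $p\equiv1$, $q\equiv0$ this is the product property
$$
G_{X\times Y}(A\times B,(z,w))=\max\{G_X(A,z),G_Y(B,w)\}.
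$$
For single poles it was proved in [Jar-Pfl1] when one factor is pseudoconvex, and in [Edi1] for all domains. It was extended to several poles in [Edi2], [Edi3], and to singularities along complex subspaces of manifolds in [Ras-Sig]. Theorem 6 below, of which Theorem 1 is a special case, contains the last result too.

For unequal weights, the closest result we know is the formula of [Car-Wie] for a polydisc with finitely many poles on a coordinate axis. It is the case $X=E$, $Y=E^{n-1}$, $B=\{0\}$, $q=0$ of Theorem 1.

By induction, Theorem 1 extends to weights $(p_1(a_1)+\dots+p_n(a_n))_+$ on $n$ factors, the maximum being taken over $t_1+\dots+t_n=0$.

One would like to have a formula for all weights on $A\times B$. This is impossible. For every finite matrix of weights not covered by Theorem 1, the values of the Green functions of the factors fail to determine the Green function of the product, already in the bidisc.

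**Theorem 2.** *Let $(r_{ij})$ be a finite matrix with nonnegative entries which is not of the form $r_{ij}=(p_i+q_j)_+$ with real $p_i$, $q_j$. Then there are distinct points $a_i\in E$, distinct points $b_j\in E$, and $z_0,w_0,w_1\in E$ such that*
$$
G_E(k,w_0)=G_E(k,w_1)\quad\text{for all weights }k\text{ on }\{b_j\},
$$
*whereas, for $r(a_i,b_j):=r_{ij}$,*
$$
G_{E^2}\big(r,(z_0,w_0)\big)<G_{E^2}\big(r,(z_0,w_1)\big).
$$

The holomorphic counterpart of $\exp G_X(A,\cdot)$ is the *generalized Möbius function*
$$
m_X(A,z):=\sup\{|f(z)|:\ f\in\mathcal O(X,E),\ f|_A=0\}.
$$

**Theorem 3.** *For any nonempty sets $A\subset X$ and $B\subset Y$,*
$$
m_{X\times Y}\big(A\times B,(z,w)\big)=\max\{m_X(A,z),m_Y(B,w)\},\qquad (z,w)\in X\times Y.
$$

*Remark.* This answers a question from [Jar-Jar-Pfl], §5, where the equality was proved for domains when $B$ is a single point. See also [Jar-Pfl2].

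The proof of Theorem 1 uses neither disc formulas nor the earlier product theorems. It rests on the following identity for envelopes.

**Proposition 4.** *Let $f_0,f_1$ be bounded usc functions on $X$, and $h_0,h_1$ bounded usc functions on $Y$. Put $u:=P\big(\min\{f_0(z)+h_0(w),\,f_1(z)+h_1(w)\}\big)$. Then*
$$
u(z,w)=\max_{\tau\in\mathbb R}\big\{P(\min\{f_0,f_1+\tau\})(z)+P(\min\{h_0,h_1-\tau\})(w)\big\}.
$$

*Remark.* For open sets $A$, $B$ and $f_0=h_0=0$, $f_1=-\chi_A$, $h_1=1-\chi_B$, this is the product property of the relative extremal function [Edi-Pol]. The functions $U$, $V$ below are weak geodesics, and the use of (b) to pass from geodesics to envelopes of minima is taken from [Dar-Rub].

*Proof.* For each $\tau$ the sum in braces is psh and is bounded by both $f_0+h_0$ and $f_1+h_1$. This gives "$\ge$".

To prove "$\le$", write $s=\operatorname{Re}\zeta$ and put
$$
F(z,\zeta):=(1-s)f_0(z)+sf_1(z),\qquad H(w,\zeta):=(1-s)h_0(w)+sh_1(w).
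$$
These functions are bounded and usc on $X\times\Sigma$ and $Y\times\Sigma$ respectively, and harmonic in $\zeta$. Let $U:=PF$ and $V:=PH$. They are bounded and, by translation invariance, independent of $\operatorname{Im}\zeta$. Hence they are convex in $s$. We claim that
$$
u(z,w)\le U(z,\zeta)+V(w,\zeta).\tag{1}
$$

Consider the bounded function
$$
S(w,\zeta):=\sup_{z\in X}\big(u(z,w)-U(z,\zeta)\big)
$$
and its usc regularization $S^*$. We have $u\le F+H$. So, for fixed $w$, the psh function $(z,\zeta)\mapsto u(z,w)-H(w,\zeta)$ is at most $F$, hence at most $U$. Thus $S\le H$ and $S^*\le H$. If $S^*$ is psh, then $S^*\le V$, which gives (1).

Work in a chart of $Y$, and take a closed affine disc $\lambda\mapsto(w_1+\lambda\eta,\zeta_1+\lambda\xi)$, $|\lambda|\le1$. We show that
$$
S(w_1,\zeta_1)\le\frac1{2\pi}\int_0^{2\pi}S^*(w_1+e^{i\theta}\eta,\zeta_1+e^{i\theta}\xi)\,d\theta.\tag{2}
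$$
For $\xi=0$ this is clear, since $S(\cdot,\zeta_1)$ is a supremum of psh functions. For $\xi\ne0$ the disc is the graph of an affine map $\zeta\mapsto w(\zeta)$ over $\overline\Delta$, where $\Delta:=\{|\zeta-\zeta_1|<|\xi|\}$. Let $\chi$ be continuous on $\overline\Delta$ and harmonic in $\Delta$, with $\chi(\zeta)\ge S^*(w(\zeta),\zeta)$ on $\partial\Delta$. The function
$$
W(z,\zeta):=u(z,w(\zeta))-\chi(\zeta)
$$
is usc on $X\times\overline\Delta$ and psh on $X\times\Delta$, and $W\le U\le F$ on $X\times\partial\Delta$. Since $F$ is harmonic in $\zeta$, we get $W\le F$ on $X\times\Delta$. Therefore the function equal to $\max\{U,W\}$ on $X\times\Delta$ and to $U$ elsewhere is a psh minorant of $F$. Hence $W\le U$ on $X\times\Delta$, and in particular $S(w_1,\zeta_1)\le\chi(\zeta_1)$. Taking the infimum over $\chi$ gives (2).

Now apply (2) to translates of the disc whose centres tend to $(w_1,\zeta_1)$ along a sequence on which $S\to S^*(w_1,\zeta_1)$. By Fatou's lemma, (2) holds with $S^*$ on the left. So $S^*$ is psh, and (1) is proved.

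Fix $(z,w)$. By (1), the concave function $s\mapsto u(z,w)-V(w,s)$ lies below the convex function $s\mapsto U(z,s)$ on $(0,1)$. Some affine function $c-\tau s$ lies between them, so
$$
u(z,w)\le\inf_{0<s<1}\big(U(z,s)+\tau s\big)+\inf_{0<s<1}\big(V(w,s)-\tau s\big).
$$
Keep this $\tau$ fixed. By (b), the first infimum is a psh function of $z$, and it is at most $\inf_s(F+\tau s)=\min\{f_0,f_1+\tau\}$. Hence it is at most $P(\min\{f_0,f_1+\tau\})$. In the same way, the second is at most $P(\min\{h_0,h_1-\tau\})$. ∎

By a *pole* on $X$ we mean a function $\varphi\in PSH^-(\Omega)$, $\varphi\not\equiv0$, on an open set $\Omega\subset X$, such that
$$
v\in PSH^-(\Omega),\quad v\le\varphi+C\ \text{ for some constant }C\quad\Longrightarrow\quad v\le\varphi.
$$
These are the envelopes of model singularities (cf. [Ras]). We extend a pole by $0$ outside $\Omega$, which gives a usc function on $X$.

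**Lemma 5.** *Let $\varphi$ be a pole, $k\ge0$ and $L>0$. If $v\in PSH^-(X)$ and $v\le-kL$ on $\{\varphi<-L\}$, then $v\le k\max\{\varphi,-L\}$ on $X$.*

*Proof.* We may take $k=1$. Fix $\varepsilon>0$. Define $\tilde v:=\varphi$ on the open set $\{\varphi<-L\}$, and $\tilde v:=\max\{\varphi,v-\varepsilon\}$ on the rest of $\Omega$. This function is usc. We check that it is psh.

Let $\overline\Delta$ be a closed affine disc in a chart of $\Omega$. Let $\chi$ be continuous on $\overline\Delta$ and harmonic in $\Delta$, with $\tilde v\le\chi$ on $\partial\Delta$. Then $\varphi\le\chi$ on $\overline\Delta$. Put $\Delta':=\Delta\cap\{\chi>-L-\varepsilon\}$ and consider a point of $\partial\Delta'$. If $\varphi<-L$ there, then $v-\varepsilon\le-L-\varepsilon\le\chi$. Otherwise $\chi\ge-L$ there, so the point lies on $\partial\Delta$, and $v-\varepsilon\le\tilde v\le\chi$. Hence $v-\varepsilon\le\chi$ on $\Delta'$, which contains $\Delta\cap\{\varphi\ge-L\}$. Thus $\tilde v\le\chi$ on $\Delta$, as required.

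Since $\tilde v\le0$ and $\tilde v\le\varphi+L$, we get $\tilde v\le\varphi$. So $v-\varepsilon\le\varphi$ on $\{\varphi\ge-L\}$. Let $\varepsilon\to0$. ∎

For a family $\Phi=(\varphi_i)_{i\in I}$ of nonpositive functions on $X$ and $k:I\to[0,\infty)$, put
$$
G_\Phi(k,z):=\sup\{u(z):\ u\in PSH^-(X),\ u\le k_i\varphi_i+C_i\text{ for all }i\in I\},
$$
where the constants $C_i$ may depend on $u$. If $\Psi=(\psi_j)_{j\in J}$ is such a family on $Y$, then $\Phi\times\Psi$ denotes the family of the functions $\max\{\varphi_i(z),\psi_j(w)\}$ on $X\times Y$.

**Theorem 6.** *Let $\Phi$ and $\Psi$ be nonempty families of poles on $X$ and $Y$. Let $p:I\to\mathbb R$, $q:J\to\mathbb R$, and $r_{ij}:=(p_i+q_j)_+$. Then*
$$
G_{\Phi\times\Psi}\big(r,(z,w)\big)=\max_{t\in\mathbb R}\big\{G_\Phi\big((p+t)_+,z\big)+G_\Psi\big((q-t)_+,w\big)\big\}.
$$

*Remark.* Let $\mathcal A$ be a closed complex subspace of $X$. Cover its support by domains $\Omega_i$ that meet it, each relatively compact in an open set where the ideal of $\mathcal A$ has generators $f^i=(f^i_1,\dots,f^i_{n_i})$. Let $\varphi_i$ be the Green function of $\Omega_i$ with singularities along $\mathcal A$. Then $\varphi_i\ge\log\|f^i\|-C$ on $\Omega_i$, and $\varphi_i\le\log\|f^i\|+O(1)$ locally in $\Omega_i$ by [Ras-Sig], Theorem 2.5. So the $\varphi_i$ are poles. Making the same choice in $Y$ and taking $p\equiv1$, $q\equiv0$, we obtain [Ras-Sig], Theorem 2.7.

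*Proof.* By the definition of a pole, every competitor $u$ for $G_\Phi(k,\cdot)$ satisfies $u\le k_i\varphi_i$. Hence
$$
G_\Phi(k,\cdot)=P\big(\inf_ik_i\varphi_i\big),\tag{3}
$$
and similarly for $\Psi$. Since $(p_i+t)_++(q_j-t)_+\ge r_{ij}$, we have
$$
(p_i+t)_+\varphi_i(z)+(q_j-t)_+\psi_j(w)\le r_{ij}\max\{\varphi_i(z),\psi_j(w)\}.
$$
Together with (3), this gives "$\ge$".

For the converse, fix $(z_0,w_0)$ and let $R(t)$ be the sum in braces at this point. Let $\kappa=(I',J',N)$, where $I'\subset I$ and $J'\subset J$ are finite and nonempty and $N>0$. Put
$$
\begin{aligned}
\alpha_\kappa(t)&:=P\Big(\min_{i\in I'}\,(p_i+t)_+\max\{\varphi_i,-N\}\Big)(z_0),\\
\beta_\kappa(t)&:=P\Big(\min_{j\in J'}\,(q_j-t)_+\max\{\psi_j,-N\}\Big)(w_0).
\end{aligned}
$$
These functions are nonpositive and $N$-Lipschitz in $t$, and they decrease as $I'$, $J'$, $N$ increase. By (a) and (3), $\inf_\kappa(\alpha_\kappa+\beta_\kappa)=R$.

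The maximum principle gives $P(\max\{\varphi_i,-N\})(z_0)<0$, so $\alpha_\kappa(t)\to-\infty$ as $t\to+\infty$. Likewise $\beta_\kappa(t)\to-\infty$ as $t\to-\infty$. For each real $c$, the sets $\{\alpha_\kappa+\beta_\kappa\ge c\}$ therefore form a downward directed family of compact sets. It follows that $R$ attains its supremum and that
$$
\max_tR(t)=\inf_\kappa\max_t\big(\alpha_\kappa(t)+\beta_\kappa(t)\big).
$$
It remains to show that, for each $\kappa$ and each competitor $u$ for $G_{\Phi\times\Psi}(r,\cdot)$,
$$
u(z_0,w_0)\le\max_t\big(\alpha_\kappa(t)+\beta_\kappa(t)\big).\tag{4}
$$

Choose $C,K\ge0$ such that $u\le r_{ij}\max\{\varphi_i,\psi_j\}+C$ and $|p_i|,|q_j|\le K$ for all $i\in I'$, $j\in J'$. For $L\ge N$ define bounded usc functions
$$
\begin{aligned}
f(z)&:=-L\max\big(\{p_i:\ i\in I',\ \varphi_i(z)<-L\}\cup\{-K\}\big),\\
h(w)&:=-L\max\big(\{q_j:\ j\in J',\ \psi_j(w)<-L\}\cup\{-K\}\big).
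\end{aligned}
$$
Then $u(z,w)\le f(z)+h(w)+C$. Indeed, if both sets of indices are nonempty, choose in them $i$ and $j$ with the largest $p_i$ and $q_j$, and use $u(z,w)\le-L(p_i+q_j)+C$. If one of the sets is empty, then $f(z)+h(w)\ge0$.

Apply Proposition 4 with $f_0=h_0=0$, $f_1=f+C$, $h_1=h$, and write $\tau=-Lt$. We find $t\in\mathbb R$ such that $u(z_0,w_0)\le v_1(z_0)+v_2(w_0)$, where
$$
v_1:=P(\min\{0,f+C-Lt\}),\qquad v_2:=P(\min\{0,h+Lt\}).
$$
For $i\in I'$ we have $v_1\le-L(p_i+t-C/L)_+$ on $\{\varphi_i<-L\}$. By Lemma 5 and $L\ge N$,
$$
v_1\le(p_i+t-C/L)_+\max\{\varphi_i,-N\}\quad\text{on }X.
$$
Hence $v_1(z_0)\le\alpha_\kappa(t-C/L)\le\alpha_\kappa(t)+NC/L$. In the same way $v_2(w_0)\le\beta_\kappa(t)$. So (4) holds up to the error $NC/L$, and we let $L\to\infty$. ∎

*Proof of Theorem 1.* For $a\in A$ take a chart $x$ mapping a neighbourhood of $a$ onto the unit ball, with $x(a)=0$, and put $\varphi_a:=\log\|x\|$. By the Schwarz lemma for subharmonic functions, $\varphi_a$ is a pole. Define $\psi_b$, $b\in B$, in the same way.

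For $u\in PSH^-(X)$, the condition $\nu(u,a)\ge k$ is equivalent to $u\le k\varphi_a+C$ for some $C$. The same holds on $Y$, and on $X\times Y$ for the point $(a,b)$ and the function $\max\{\varphi_a,\psi_b\}$. So Theorem 6 applies. ∎

*Proof of Theorem 2.* Let $M=r_{i_0j_0}$ be the largest entry; by assumption $M>0$. Suppose first that, for all indices,
$$
r_{ij}>0,\ \ r_{i'j'}>0\quad\Longrightarrow\quad r_{ij}+r_{i'j'}\le r_{ij'}+r_{i'j}.\tag{5}
$$
Put $p_i:=r_{ij_0}$ and $q_j:=r_{i_0j}-M$. If $r_{ij}>0$, then (5) for the entries $r_{ij}$, $r_{i_0j_0}$ gives $r_{ij}\le p_i+q_j$. If $p_i+q_j>0$, then $r_{ij_0}$ and $r_{i_0j}$ are positive, and (5) for these entries gives $p_i+q_j\le r_{ij}$. Thus $r_{ij}=(p_i+q_j)_+$, which is excluded.

So (5) fails, necessarily with $i\ne i'$ and $j\ne j'$. After renumbering,
$$
r_{11}>0,\qquad r_{22}>0,\qquad r_{11}+r_{22}>r_{12}+r_{21}.
$$

For $a\in(-1,1)$ put $\theta_a(\lambda):=(\lambda-a)/(1-a\lambda)$ and $g_a:=\log|\theta_a|$. Take
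$$
a_1=b_1=\tfrac12,\qquad a_2=b_2=-\tfrac12,\qquad z_0=w_0=\tfrac12\sqrt{-1},\qquad w_1=\bar z_0.
$$
The remaining points $a_i$, $b_j$ will also be real. Since $G_E(k,\cdot)=\sum_jk(b_j)g_{b_j}$, the first assertion then holds.

The functions $g_{a_1}$ and $g_{a_2}$ take one and the same value at $z_0$ and $\bar z_0$. Put $\gamma:=(r_{11}+r_{22})g_{a_1}(z_0)$. Restricting competitors to the diagonal, we get $G_{E^2}(r,(z_0,z_0))\le\gamma$. We shall construct a competitor that exceeds $\gamma$ at $(z_0,\bar z_0)$.

Choose $d$ with $r_{12}-r_{22}<d<r_{11}-r_{21}$. Then $-r_{22}<d<r_{11}$, so $d=x_1-x_2$ with $0<x_i<r_{ii}$. For $y_i:=r_{ii}-x_i$ we have $x_1+y_2>r_{12}$ and $x_2+y_1>r_{21}$. Hence, for small $\varepsilon>0$,
$$
v(z,w):=\max_{\varepsilon_1,\varepsilon_2\in\{-\varepsilon,\varepsilon\}}\ \sum_{i=1}^2\big[(x_i+\varepsilon_i)g_{a_i}(z)+(y_i-\varepsilon_i)g_{a_i}(w)\big]
$$
is negative and psh on $E^2$, and $\nu(v,(a_i,b_j))\ge r_{ij}$ for $i,j\le2$.

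Near $(z_0,\bar z_0)$ consider the holomorphic functions, vanishing at this point,
$$
\zeta_i:=\log\frac{\theta_{a_i}(z)}{\theta_{a_i}(z_0)}-\log\frac{\theta_{a_i}(w)}{\theta_{a_i}(\bar z_0)},\qquad i=1,2.
$$
Their Jacobian matrix at $(z_0,\bar z_0)$ has rows $(c_i,-\bar c_i)$, where $c_1=6/(-3+5\sqrt{-1})$ and $c_2=6/(3+5\sqrt{-1})$. As $c_1/c_2$ is not real, $\zeta=(\zeta_1,\zeta_2)$ is a local coordinate system. On a small ball $\|\zeta\|\le\delta$, with $2\delta\le\varepsilon$, we have
$$
v=H+\varepsilon\big(|\operatorname{Re}\zeta_1|+|\operatorname{Re}\zeta_2|\big),
$$
where $H$ is pluriharmonic and equals $\gamma$ at the centre. On the sphere $\|\zeta\|=\delta$,
$$
\operatorname{Re}(\zeta_1^2+\zeta_2^2)+\delta^2=2(\operatorname{Re}\zeta_1)^2+2(\operatorname{Re}\zeta_2)^2\le\varepsilon\big(|\operatorname{Re}\zeta_1|+|\operatorname{Re}\zeta_2|\big).
$$
Inside the ball replace $v$ by $\max\{v,\ H+\operatorname{Re}(\zeta_1^2+\zeta_2^2)+\delta^2\}$. The resulting function $\tilde v$ is psh on $E^2$, and it is negative by the maximum principle. It equals $v$ near the points $(a_i,b_j)$, $i,j\le2$, and $\tilde v(z_0,\bar z_0)=\gamma+\delta^2$.

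Finally,
$$
\tilde v(z,w)+M\sum_{i\ge3}g_{a_i}(z)+M\sum_{j\ge3}g_{b_j}(w)
$$
is a competitor for $G_{E^2}(r,\cdot)$. If the remaining points are chosen distinct and close enough to $1$, its value at $(z_0,\bar z_0)$ exceeds $\gamma$. ∎

Theorem 3 follows from the next lemma. It provides an extremal disc in the dual of $H^\infty(X)$, in the spirit of Lempert's theorem on convex domains [Lem].

**Lemma 7.** *Let $\varnothing\ne A\subset X$, $z_0\in X$ and $\rho:=m_X(A,z_0)$. Then $\rho<1$, and there is a linear operator $T:H^\infty(X)\to H^\infty(E)$ of norm at most $1$ such that*
$$
(Th)(\rho)=h(z_0)\ \text{ for all }h,\qquad (Th)(0)=0\ \text{ if }h|_A=0.
$$

*Proof.* Let $\mathcal I$ be the ideal of functions in $H^\infty(X)$ vanishing on $A$. By Montel's theorem and the maximum principle, there is $f\in\mathcal I$ with $|f|<1$ and $f(z_0)=\rho$. Thus $\rho<1$. If $\rho=0$, take $Th\equiv h(z_0)$.

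Let $\rho>0$. The functional $h\mapsto h(z_0)/\rho$ has norm $1$ on $\mathcal I$. We regard bounded continuous functions on $X$ as functions on its Stone–Čech compactification. By the Hahn–Banach and Riesz theorems, the functional is represented there by a complex measure $\mu$ of total variation $1$. Since $\int f\,d\mu=1$ and $|f|\le1$, the measure $\sigma:=f\mu$ is a probability measure, $|f|=1$ almost everywhere, and $\mu=\bar f\sigma$. As $\mathcal I$ is an ideal containing $f$, for every polynomial $Q$ we get
$$
\int h\,Q(f)\,d\sigma=h(z_0)Q(\rho),\qquad h\in H^\infty(X),\tag{6}
$$
$$
\int h\,Q(f)\,\bar f\,d\sigma=h(z_0)Q(\rho)/\rho,\qquad h\in\mathcal I.\tag{7}
$$

By (6) with $h=1$, the image $f_*\sigma$ is a probability measure on $\partial E$ with moments $\rho^n$, $n\ge0$. So it is the harmonic measure at $\rho$,
$$
d\omega=\frac{(1-\rho^2)\lambda}{Q_0(\lambda)}\,d\ell,\qquad Q_0(\lambda):=(\lambda-\rho)(1-\rho\lambda),
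$$
where $\ell$ is normalized arc length.

For $h\in H^\infty(X)$ we have $|f_*(h\sigma)|\le\|h\|_\infty\,\omega$. Hence $f_*(h\sigma)=(Th)\,\omega$ defines a linear operator $T$ into $L^\infty(\partial E)$ of norm at most $1$. Taking $Q=\lambda^nQ_0$ in (6) gives $\int\lambda^{n+1}Th\,d\ell=0$ for all $n\ge0$, so $Th\in H^\infty(E)$. Taking $Q=1$ in (6) gives $(Th)(\rho)=h(z_0)$. For $h\in\mathcal I$, taking $Q=Q_0$ in (7) gives $(Th)(0)=\int Th\,d\ell=0$. ∎

*Proof of Theorem 3.* Functions depending only on $z$, or only on $w$, give "$\ge$".

Conversely, fix $(z_0,w_0)$ and let $F\in\mathcal O(X\times Y,E)$ vanish on $A\times B$. Let $\rho_1,T_1$ and $\rho_2,T_2$ be given by Lemma 7 for $(X,A,z_0)$ and $(Y,B,w_0)$. By the Cauchy estimates, $w\mapsto F(\cdot,w)$ is a holomorphic map from $Y$ to $H^\infty(X)$. Hence
$$
F_1(\lambda_1,w):=\big(T_1F(\cdot,w)\big)(\lambda_1)
$$
is holomorphic on $E\times Y$, and $|F_1|\le1$. Moreover, $F_1(\rho_1,w)=F(z_0,w)$ for all $w$, and $F_1(0,b)=0$ for $b\in B$. In the same way,
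$$
F_2(\lambda_1,\lambda_2):=\big(T_2F_1(\lambda_1,\cdot)\big)(\lambda_2)
$$
is holomorphic on $E^2$, with $|F_2|\le1$, $F_2(0,0)=0$ and $F_2(\rho_1,\rho_2)=F(z_0,w_0)$. The Schwarz lemma in the bidisc now gives $|F(z_0,w_0)|\le\max\{\rho_1,\rho_2\}$. ∎
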